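\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathcal S}
\newcommand{\Part}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\ve}{\varepsilon}
\newcommand{\opp}{^{\mathrm{op}}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\Deg}{\textup{\textsc{Degree}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\title{The complexity of the minimum degree problem\\ for finite groups and semigroups}
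\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how hard it is to compute the minimum degree of a faithful action of a finite group or semigroup. For permutation groups the problem is $\NP$-complete, which settles a problem of Kantor and Luks from 1990. For groups given by Cayley tables it is solvable in quasi-polynomial time but, under the Exponential Time Hypothesis, not in polynomial time, even up to a constant factor. For semigroups it is complete for $\NP$, $\PSPACE$ or $\NEXP$, according as the input is a Cayley table, a set of transformations, or a set of elements of a partition monoid. In particular, no polynomial-time algorithm computes the degree of an arbitrary diagram monoid. The results on groups rest on exact degree formulae for two families of solvable groups.
\end{abstract}

\tableofcontents

\section{Introduction}

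Cayley's Theorem represents every finite semigroup $S$ by transformations, but it usually spends far more points than necessary. The least $n\geq1$ for which $S$ embeds in the full transformation monoid $\T_n$ is the \emph{degree} of $S$, written $\deg(S)$. For a group this is also the least $n$ for which it embeds in the symmetric group $\Sym_n$. Small representations matter in practice, because the cost of computing with a group or semigroup depends heavily on the number of points.

Degrees have mostly been found one class at a time. For groups see for example \cite{Johnson,Wright,EP,EST}. Easdown and Schein treated inverse semigroups \cite{Easdown,Schein}. Margolis and Steinberg \cite{MS} extended their work to Rhodes semisimple semigroups, for which they reduced the problem (for partial transformations) to one about maximal subgroups. Outside this class, there are formulae for rectangular bands \cite{CEFMPQ} and, by the work of Cirpons, East and Mitchell \cite{CEM}, for the classical diagram monoids. For instance, they showed that the partition monoid $\Part_n$ satisfies
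\[
\deg(\Part_n)=1+\tfrac12\bigl(B(n+2)-B(n+1)+B(n)\bigr)\qquad\text{for $n\geq2$,}
\]
in terms of Bell numbers. They also pointed to the lack of general techniques for such calculations. The general algorithms that exist are based on search \cite{EEFM,ACMT}.

The present article asks whether an efficient general method can exist. For permutation groups and their quotients, the complexity of the problem was raised by Kantor and Luks in 1990 \cite[Section 13, Problem 1]{KL}; see \cite{LST} for the history. This problem belongs to $\NP$. Das and Thakkar \cite{DT} gave a Las Vegas polynomial-time algorithm for groups without non-trivial abelian normal subgroups, and a quasi-polynomial algorithm for primitive groups. They also showed that space $O(\log^3n)$ suffices for an arbitrary group of order $n$ given by its Cayley table. Levet, Srivastava and Thakkar \cite{LST} made the first of these algorithms deterministic, and extended it to quotients. We know of no earlier hardness result, for groups or for semigroups.

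We show that the answer is negative in each of the standard input models, under standard hypotheses, and in one model unconditionally. Write $\Deg$ for the problem of deciding whether $\deg(S)\leq d$, given $S$ and an integer $d$ in binary. The results are collected in Table \ref{tab}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Input & Complexity of $\Deg$ & Also hard & Theorem\\
\hline
Generators in $\Sym_n$ & $\NP$-complete & some constant factor & \ref{thm:perm}\\
Table of a group of order $n$ & time $n^{O(\log n)}$, but under & every constant factor & \ref{thm:gtable}\\
 & ETH not $n^{o(\sqrt{\log\log n})}$ & & \\
Table of a semigroup of order $n$ & $\NP$-complete & $n^\ve$ versus $n^{1-\ve}$ & \ref{thm:band}\\
Generators in $\T_n$ & $\PSPACE$-complete & $n^\ve$ versus $n-n^\ve$ & \ref{thm:trans}\\
Generators in $\Part_n$ & $\NEXP$-complete & & \ref{thm:diag}\\
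\hline
\end{tabular}
\caption{The complexity of the minimum degree. The third column gives approximate versions of the problem that obey the same lower bound. ETH is the Exponential Time Hypothesis.}
\label{tab}
\end{table}

The first row settles the problem of Kantor and Luks, and holds already for metabelian groups whose orbits have size $10$. By the second, the problem for group tables is neither in $\PT$ nor $\NP$-complete, assuming ETH. The third says that, unless $\PT=\NP$, no efficient construction improves substantially on Cayley's Theorem in the worst case. It holds for bands with two $\mathscr D$-classes, whereas bands with one are covered by the formula of \cite{CEFMPQ}. Bands have no non-trivial subgroups, so this also rules out an efficient reduction to maximal subgroups, in the manner of \cite{Schein,MS}, for regular semigroups in general. The last row needs no hypothesis: since $\PT\ne\NEXP$, the formulae of \cite{CEM} cannot be extended to a polynomial-time rule for all submonoids of $\Part_n$.

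The main difficulty lies with groups, where a lower bound for the degree must take account of every subgroup. We construct two families in which the degree can be found exactly. The first is indexed by sets $P$ of points in a projective space over $\F_5$, and the second by pairs $(A,B)$ of binary matrices with $m$ columns. We prove that
\[
\deg(G_P)=10\,c(P)\qquad\text{and}\qquad \deg(G_{A,B})=7\cdot392^m\cdot2^{\rho(A,B)}.
\]
Here $c(P)$ is the least cost of covering $P$ by subspaces, and $\rho(A,B)$ is the least rank of $A\Pi+B$ over permutation matrices $\Pi$. For semigroups, our lower bounds follow the approach of \cite{CEM}: choose a point that separates one particular pair of elements, and show that its orbit is large. Other borrowed ideas are acknowledged where they are used.

Section \ref{s:prelim} contains background, and the algorithms for all five rows of Table \ref{tab}. Groups are treated in Sections \ref{s:perm} and \ref{s:gtable}, and semigroups in Sections \ref{s:band}--\ref{s:diag}. Each of these five sections depends only on Section \ref{s:prelim}.

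\section{Preliminaries}\label{s:prelim}

Here we fix notation (Section \ref{ss:act}), list the hard problems from which we reduce (Section \ref{ss:hard}), and give the algorithms (Section \ref{ss:alg}).

\subsection{Actions and partial matrices}\label{ss:act}

Actions are on the right unless stated otherwise. Thus $\deg(S)$ is the least size of a non-empty set on which $S$ acts faithfully. We have $\deg(S\times T)\leq\deg(S)+\deg(T)$. If $S$ is not a monoid, then adjoining an identity does not change its degree.

The elements of the partition monoid $\Part_n$ are the set partitions of $\{1,\ldots,n\}\cup\{1',\ldots,n'\}$, multiplied by stacking diagrams; see \cite[Section 2.3]{CEM}. It contains a copy of the opposite monoid $\T_n\opp$, in which $\alpha\in\T_n$ corresponds to the partition with blocks $\{i\}\cup\{j':j\alpha=i\}$.

A group action is a disjoint union of coset actions. Hence for a non-trivial group $G$,
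\begin{equation}\label{eq:cosets}
\deg(G)=\min\sum_i|G:H_i|,
\end{equation}
taken over the families of subgroups such that no minimal normal subgroup of $G$ lies in every $H_i$. The next fact is immediate from Sylow's theorems.

\begin{lemma}\label{lem:sylow}
Let $G=N\rtimes Q$, where $N$ is a $p$-group and $Q$ a $q$-group for distinct primes $p,q$. Every subgroup of $G$ is conjugate to some $N_0R$, where $N_0\leq N$, and $R\leq Q$ normalises $N_0$.\qed
\end{lemma}

A \emph{partial matrix} is a matrix $M$ with entries in $\{0,1,*\}$. A binary vector \emph{completes} a row $M_u$ if it agrees with $M_u$ wherever the entry is not $*$. We write $\kappa(M)$ for the least size of a set of binary vectors containing a completion of every row.

\subsection{Hard problems}\label{ss:hard}

To \emph{approximate} a quantity $x$ within a factor $c$ is to output a number between $x$ and $cx$. For a graph $\Gamma$, we write $\alpha(\Gamma)$, $\tau(\Gamma)$ and $\chi(\Gamma)$ for its independence, vertex cover and chromatic numbers. ETH is the assertion that, for some $\delta>0$, satisfiability of $3$-CNF formulae in $N$ variables cannot be decided in time $O(2^{\delta N})$. We use the following known results.

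\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} For some $c>1$, it is $\NP$-hard to approximate $\alpha(\Gamma)$ within a factor $c$ for cubic graphs $\Gamma$. The exact decision problem is $\NP$-complete \cite{AK,CC}.
\item\label{H2} Call a CNF formula \emph{$N$-sparse} if it has $N$ variables and at most $N$ clauses, each clause has at most three literals, and each variable is in at most three clauses. Under ETH, satisfiability of $N$-sparse formulae cannot be decided in time $2^{o(N)}$. (Apply the Sparsification Lemma \cite{IPZ}, and replace the occurrences of each variable by separate variables joined in a cycle of implications.)
\item\label{H3} For $0<\delta<\frac12$, it is $\NP$-hard to distinguish graphs on $\nu$ vertices with $\chi(\Gamma)\leq\nu^\delta$ from those with $\chi(\Gamma)\geq\nu^{1-\delta}$ \cite{FK,Zuckerman}.
\item\label{H4} It is $\PSPACE$-complete to decide whether given deterministic finite automata accept a common word \cite{Kozen}.
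\item\label{H5} It is $\NEXP$-complete to decide whether a graph on $\{0,1\}^\ell$, with adjacency given by a Boolean circuit, is $3$-colourable \cite{PY}.
\end{enumerate}

\subsection{Algorithms}\label{ss:alg}

\begin{prop}\label{prop:alg}
The problem $\Deg$ is
\begin{enumerate}
\item in $\NP$ for groups given by generators in $\Sym_n$,
\item solvable in time $n^{O(\log n)}$ for groups of order $n$ given by Cayley tables,
\item in $\NP$ for semigroups given by Cayley tables,
\item in $\PSPACE$ for semigroups given by generators in $\T_n$,
\item in $\NEXP$ for semigroups given by generators in $\Part_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i). See \cite{KL,DT}.

(ii). Every subgroup of $G\ne1$ has at most $\log_2n$ generators, so we can list all subgroups and their cores. Form a digraph on the normal subgroups, with an arc of length $|G:H|$ from $N$ to $N\cap\operatorname{core}(H)$ for each subgroup $H$. Then $\deg(G)$ is the distance from $G$ to $1$.

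(iii). By Cayley's Theorem we may assume that $d\leq|S|+1$. Guess a map $S\to\T_d$, and check that it is an embedding.

(iv). We may assume that $d\leq n$. Run through all choices of images in $\T_d$ for the generators. A choice fails to give an embedding precisely when two non-empty words have equal values in one of $\T_n$ and $\T_d$, but not in the other. Such words can be guessed letter by letter, storing only their values. Now apply Savitch's Theorem.

(v). Since $|\Part_n|\leq(2n)^{2n}$, the Cayley table can be computed in exponential time. Apply (iii).
\end{proof}

\section{Permutation groups}\label{s:perm}

The aim of this section is to prove the following.

\begin{thm}\label{thm:perm}
For permutation groups given by generators, $\Deg$ is $\NP$-complete, and for some $c>1$ it is $\NP$-hard to approximate the degree within a factor $c$. Both statements hold for metabelian groups of exponent $10$ whose orbits all have size $10$.
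\end{thm}

In Section \ref{ss:GP} we express certain degrees in terms of a covering problem in projective space, and in Section \ref{ss:cubic} we show that this problem is hard.

\subsection{Groups from point sets}\label{ss:GP}

Let $V\ne0$ be a finite vector space over $\F_5$. \emph{Points} and \emph{lines} are subspaces of dimension $1$ and $2$, so a line contains six points. Let $P$ be a set of points spanning $V$. A \emph{cover} of $P$ is a family of non-zero subspaces $W_i$ such that each point of $P$ lies in some $W_i$. Its \emph{cost} is $\sum_i5^{\dim W_i-1}$, and we write $c(P)$ for the least cost of a cover.

Let $Q$ be the additive group of the dual space of $V$, and use $\perp$ for annihilators. Fix $\omega\in\F_{16}^\times$ of order $5$. For each $x\in P$ choose a vector $v_x$ spanning $x$, and let $M_x$ be the $\F_2Q$-module $\F_{16}$, on which $f\in Q$ acts as multiplication by $\omega^{f(v_x)}$. Define
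\[
G_P=M\rtimes Q,\qquad\text{where}\qquad M=\bigoplus_{x\in P}M_x.
\]
This group is metabelian of exponent $10$. Since $\F_2(\omega)=\F_{16}$, the restriction of $M_x$ to any $R\leq Q$ is irreducible unless $R$ acts trivially, and its kernel is $R\cap x^\perp$. In particular, the $M_x$ are irreducible and pairwise non-isomorphic. As $P$ spans $V$, the subgroup $M$ is its own centraliser, and so contains every minimal normal subgroup. These subgroups are therefore precisely the $M_x$.

\begin{prop}\label{prop:GP}
We have $\deg(G_P)=10\,c(P)$.
\end{prop}

\begin{proof}
For a subspace $W\leq V$, define $\lambda_W:M\to\F_2$ by $(m_x)\mapsto\sum_{x\leq W}\operatorname{Tr}(m_x)$, where $\operatorname{Tr}$ is the trace of $\F_{16}$ over $\F_2$. This map is $W^\perp$-invariant. So
\[
H_W=\ker(\lambda_W)\,W^\perp
\]
is a subgroup of index at most $2\cdot5^{\dim W}$, and it contains no $M_x$ with $x\leq W$. Applying \eqref{eq:cosets} to an optimal cover gives $\deg(G_P)\leq10\,c(P)$.

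For the reverse inequality, it suffices to show that for any subgroup $H$, the set $\{x\in P:M_x\not\leq H\}$ has a cover of cost at most $|G_P:H|/10$. By Lemma \ref{lem:sylow} we may assume that $H=M_0R$, with $M_0\leq M$ and $R\leq Q$. Write $|Q:R|=5^d$. By Maschke's Theorem, $M/M_0$ is a direct sum of irreducible $R$-modules $N_i$, and
\[
|G_P:H|=5^d\prod_i|N_i|\geq5^d\sum_i|N_i|.
\]
Let $R_i$ be the kernel of $R$ on $N_i$, and put $W_i=R_i^\perp\leq V$. Each $N_i$ is a composition factor of some $M_x$, viewed as an $R$-module. So either $|N_i|=2$ and $\dim W_i=d$, or else $|N_i|=16$ and $\dim W_i=d+1$. In both cases $10\cdot5^{\dim W_i-1}\leq5^d|N_i|$.

Finally, if $M_x\not\leq H$, then $M_x$ maps onto some $N_i$. It follows that $R_i=R\cap x^\perp$, and hence $x\leq W_i$. The non-zero $W_i$ thus form the required cover.
\end{proof}

The subgroups $H_x$ with $x\in P$ have index $10$. Their coset actions realise $G_P$ as a permutation group with $|P|$ orbits of size $10$, and generators can be written down in polynomial time.

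\subsection{Point sets from cubic graphs}\label{ss:cubic}

Let $\Gamma$ be a cubic graph with $\nu$ vertices and edge set $E$. Take a $2$-dimensional space $L_v$ over $\F_5$ for each vertex $v$, and put
\[
V_0=\bigoplus_vL_v\qquad\text{and}\qquad V=V_0\oplus\F_5^E.
\]
For $e\in E$ let $x_e$ be the corresponding coordinate point of $\F_5^E$. Choose three distinct points $x_{v,e}$ on $L_v$, one for each edge $e$ at $v$, and let $L_{v,e}=x_{v,e}+x_e$. We call the lines $L_v$ and $L_{v,e}$ \emph{marked}, and let $P$ be the set of points on marked lines. Then $P$ spans $V$, and $|P|=6\nu+9|E|$.

\begin{lemma}\label{lem:sparse}
If $W\leq V$ has dimension $d\geq2$ and is not a marked line, then it contains at most $5^{d-1}$ points of $P$.
\end{lemma}

\begin{proof}
Let $d_0=\dim(W\cap V_0)$. The subspaces $W\cap L_v$ are independent, so $W\cap V_0$ contains at most $3d_0$ points of $P$. Every point of $P$ outside $V_0$ has exactly one non-zero coordinate in $\F_5^E$. Let $t$ be the number of edges that occur in this way among the points of $P$ in $W$. Projecting to $\F_5^E$ shows that $t\leq d-d_0$. Each such edge accounts for at most nine points, and for only one if $d_0=0$. So $W$ contains at most $d$ points of $P$ if $d_0=0$, and at most $9(d-d_0)+3d_0\leq9d-6$ otherwise. This proves the lemma for $d\geq3$.

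Now suppose $W$ is a line with all six points in $P$, so that $d_0\ne0$. If $d_0=2$, then some $W\cap L_v$ has dimension $2$, and $W=L_v$. If $d_0=1$, then $t=1$, and five points of $W$ lie on the two lines $L_{v,e}$ belonging to a single edge $e$. Two of these points lie on the same line, which must be $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
Choose an optimal cover of $P$ with as few members of dimension at least $2$ as possible. Each such member is a marked line, as otherwise Lemma \ref{lem:sparse} lets us replace it by points at no extra cost. No two of these lines share a point, as otherwise one could be replaced by its other five points. A line costs $5$ and covers six points, so $c(P)=|P|-j$, where $j$ is the largest number of pairwise disjoint marked lines.

The intersection graph of the marked lines is $\Gamma$ with every edge subdivided twice. As observed by Poljak \cite{Poljak}, its independence number is $j=\alpha(\Gamma)+|E|$. Indeed, an independent set of $\Gamma$ extends by one new vertex on each edge. Conversely, if an independent set of the subdivision contains both ends of an edge of $\Gamma$, then one end can be exchanged for its new neighbour on that edge; and it never contains two new vertices on one edge. Since $|E|=3\nu/2$, Proposition \ref{prop:GP} gives
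\[
\deg(G_P)=10\bigl(18\nu-\alpha(\Gamma)\bigr).
\]
Now $\alpha(\Gamma)\geq\nu/4$, so an approximation to $\deg(G_P)$ within a factor $1+\delta$ gives $\alpha(\Gamma)$ with error at most $72\delta\,\alpha(\Gamma)$. The theorem follows from \ref{H1} and Proposition \ref{prop:alg}(i).
\end{proof}

\section{Cayley tables of groups}\label{s:gtable}

The groups $G_P$ are too large to be written out in full, and by Proposition \ref{prop:alg}(ii) we should not expect $\NP$-hardness for Cayley tables. Nevertheless, the following holds.

\begin{thm}\label{thm:gtable}
Assume ETH, and let $c\geq1$. No algorithm approximates the degree of a group of order $n$ within a factor $c$, from its Cayley table, in time $n^{o(\sqrt{\log\log n})}$. This holds even for groups of order $2^a7^b$.
\end{thm}

We define the groups in Section \ref{ss:GAB}, and calculate their degrees in Sections \ref{ss:up} and \ref{ss:low}. The reduction from satisfiability is in Section \ref{ss:sat}.

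\subsection{Groups from pairs of matrices}\label{ss:GAB}

Let $W=\F_7^2$, with the alternating form $\det(w,w')$. A Sylow $2$-subgroup $D$ of $\mathrm{SL}_2(7)$ is generalised quaternion of order $16$. Fix a quaternion subgroup $X\leq D$ of order $8$, and let $\sgn:D\to\F_2$ be the homomorphism with kernel $X$. We work over $\F_7$ because there $2$ is a square and $-1$ is not.

\begin{lemma}\label{lem:X}
\begin{enumerate}
\item A subgroup of $X$ acts on $W$ by scalars if its order is at most $2$, and irreducibly otherwise. In both cases it is faithful on each irreducible submodule.
\item Every element of $\mathrm{GL}_2(7)$ normalising $X$ has square determinant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The only involution in $X$ is $-1$. An element of order $4$ squares to $-1$, and so has no eigenvalue in $\F_7$.

(ii). Write $X=\langle\mathbf i,\mathbf j\rangle$ as usual. Conjugation by $1+\mathbf i$ and by $1+\mathbf j$ gives two distinct cyclic subgroups of order $4$ in $\operatorname{Aut}(X)\cong\Sym_4$, and these generate $\operatorname{Aut}(X)$. The centraliser of $X$ consists of scalars, as $X$ is absolutely irreducible. So the normaliser is generated by scalars, $1+\mathbf i$ and $1+\mathbf j$. The last two have determinant $2=3^2$.
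\end{proof}

Let $A$ and $B$ be matrices over $\F_2$ of the same shape, with $m\geq1$ columns. Put
\[
\rho(A,B)=\min\{\rank(A\Pi+B):\Pi\text{ an $m\times m$ permutation matrix}\}.
\]
(Computing $\rho$ generalises the subcode equivalence problem of \cite{BGK}.) Let $C\leq\F_2^{2m}$ be the row space of $(A\mid B)$, and let
\[
Q=\{g\in D^{2m}:\sgn(g)\in C\},
\]
where $\sgn$ is applied coordinatewise. Then $Q$ acts faithfully on the sum $V=W_1\oplus\cdots\oplus W_{2m}$ of $2m$ copies of $W$, and preserves the non-degenerate alternating form
\[
\langle v,v'\rangle=\sum_{i=1}^{2m}\epsilon_i\det(v_i,v_i'),\qquad\text{where}\qquad
\epsilon_i=\begin{cases}1&\text{if $i\leq m$}\\-1&\text{if $i>m$.}\end{cases}
\]
Let $E=V\times\F_7$ be the extraspecial group with product $(v,a)(v',a')=(v+v',a+a'+\langle v,v'\rangle)$. With $Q$ acting on the first coordinate, define
\[
G_{A,B}=E\rtimes Q,\qquad\text{so that}\qquad|G_{A,B}|=7^{4m+1}\,8^{2m}\,|C|=7\cdot392^{2m}\,|C|.
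\]

\begin{prop}\label{prop:GAB}
We have $\deg(G_{A,B})=7\cdot392^m\cdot2^{\rho(A,B)}$.
\end{prop}

We first translate this into linear algebra. A normal subgroup meeting $E$ trivially would centralise $E$, and so is trivial because $Q$ is faithful on $V$. Hence the centre $Z=0\times\F_7$ of $E$ is the only minimal normal subgroup. By \eqref{eq:cosets}, the degree is the least index of a subgroup $H$ with $H\cap Z=1$.

By Lemma \ref{lem:sylow} we may take $H=E_0R$, with $E_0\leq E$ and $R\leq Q$. Then $E_0$ projects injectively onto an $R$-invariant subspace $U\leq V$. The commutator of $(v,a)$ and $(v',a')$ is $(0,2\langle v,v'\rangle)$, so $U$ is totally isotropic. Conversely, for any such $U$ and $R$, the subgroup $(U\times0)R$ meets $Z$ trivially. Thus
\begin{equation}\label{eq:UR}
\deg(G_{A,B})=\frac{7\cdot392^{2m}\,|C|}{\max|U||R|},
\end{equation}
where the maximum is over all $R\leq Q$ and all $R$-invariant totally isotropic $U\leq V$.

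For a bijection $\pi:\{1,\ldots,m\}\to\{m+1,\ldots,2m\}$, let
\[
C_\pi=\{c\in C:c_i=c_{i\pi}\text{ for all $i\leq m$}\}.
\]
The codimension of $C_\pi$ in $C$ is $\rank(A\Pi+B)$, where $\Pi$ is the permutation matrix corresponding to $\pi$. So Proposition \ref{prop:GAB} is equivalent to
\[
\max|U||R|=392^m\max_\pi|C_\pi|.
\]

\subsection{Upper bound}\label{ss:up}

Given $\pi$, take
\[
U=\{v\in V:v_i=v_{i\pi}\text{ for all $i\leq m$}\}\quad\text{and}\quad R=\{g\in Q:g_i=g_{i\pi}\text{ for all $i\leq m$}\}.
\]
Then $U$ is $R$-invariant, and it is totally isotropic since $\epsilon_i=-\epsilon_{i\pi}$. We have $|U||R|=49^m\cdot8^m|C_\pi|$. By \eqref{eq:UR}, the degree is at most the value in Proposition \ref{prop:GAB}.

\subsection{Lower bound}\label{ss:low}

The next lemma completes the proof of Proposition \ref{prop:GAB}.

\begin{lemma}
If $R\leq Q$, and $U\leq V$ is $R$-invariant and totally isotropic, then $|U||R|\leq392^m|C_\pi|$ for some $\pi$.
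\end{lemma}

\begin{proof}
Let $R_0=R\cap X^{2m}$ and $C_R=\sgn(R)\leq C$, so that $|R|=|R_0||C_R|$. Partition $\{1,\ldots,2m\}$ into classes, putting two coordinates together when the corresponding projections $R_0\to X$ have the same kernel. For a class $I$, let $r_I\leq8$ be the index of this kernel in $R_0$, and put
\[
V_I=\bigoplus_{i\in I}W_i\qquad\text{and}\qquad U_I=U\cap V_I.
\]
The kernels intersect trivially, so $|R_0|\leq\prod_Ir_I$. By Lemma \ref{lem:X}(i), irreducible $R_0$-submodules of different $V_I$ have different kernels, and so are not isomorphic. Since $V$ is a semisimple $R_0$-module, it follows that $U=\bigoplus_IU_I$. Also $|U_I|\leq7^{|I|}$, as $V_I$ is non-degenerate.

Call $I$ \emph{good} if $|I|=2$, $r_I=8$ and $U_I\ne0$. For a good class we have $r_I|U_I|\leq392=2\cdot14^{|I|}$. For any other class we claim that $r_I|U_I|\leq14^{|I|}$. This is clear if $U_I=0$, so suppose otherwise; it is enough to show that $r_I\leq2^{|I|}$.
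\begin{itemize}
\item If $|I|=1$, then $U_I$ is an invariant subspace of dimension $1$, so $r_I\leq2$ by Lemma \ref{lem:X}(i).
\item If $|I|=2$, then $r_I\leq4$ because $I$ is not good.
\item If $|I|\geq3$, then $r_I\leq8\leq2^{|I|}$.
\end{itemize}
Writing $h$ for the number of good classes, we conclude that
\begin{equation}\label{eq:R0}
|U||R_0|\leq14^{2m}\,2^h.
\end{equation}

Now consider a good class $I=\{i,j\}$. The $R_0$-modules $W_i$ and $W_j$ are irreducible and not totally isotropic, so $U_I$ meets both trivially. Being non-zero, it projects onto both. Thus $U_I=\{(w,wf):w\in W\}$ for some $f\in\mathrm{GL}_2(7)$. Both $U$ and $V_I$ are invariant under all of $R$, so
\[
g_j=f^{-1}g_if\qquad\text{for all $g\in R$.}
\]
As $R_0$ projects onto $X$ in coordinates $i$ and $j$, the matrix $f$ normalises $X$. This has two consequences. First, $g_i\in X$ if and only if $g_j\in X$, so $c_i=c_j$ for all $c\in C_R$. Second, $\det f\ne-1$ by Lemma \ref{lem:X}(ii). Since $U_I$ is totally isotropic we have $\epsilon_i+\epsilon_j\det f=0$, and hence $\epsilon_i\ne\epsilon_j$.

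The good classes therefore form a partial matching between $\{1,\ldots,m\}$ and $\{m+1,\ldots,2m\}$. Extend it to a bijection $\pi$. Then $C_R$ already satisfies $h$ of the $m$ equations defining $C_\pi$, so $|C_R|\leq2^{m-h}|C_\pi|$. Together with \eqref{eq:R0}, this gives $|U||R|\leq14^{2m}2^m|C_\pi|=392^m|C_\pi|$.
\end{proof}

\subsection{Matrices from formulae}\label{ss:sat}

Since $|G_{A,B}|=2^{O(m)}$, we need to encode a formula with $N$ variables using $m=o(N)$ columns. We do this by grouping the variables, colouring the groups, and guessing how often each value occurs. This strategy is adapted from the work of Cygan et al.\ on subgraph isomorphism \cite{Cygan}.

\begin{prop}\label{prop:sat}
Fix an integer $r\geq0$. From an $N$-sparse formula $\varphi$ one can construct, in time $2^{o(N)}$, integers $d$ and $m=\Theta(N/\sqrt{\log N})$, and a collection of pairs $(A,B)$ of binary matrices with $m$ columns and $N^{O(1)}$ rows, such that:
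\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\rho(A,B)=d$ for some pair;
\item if $\varphi$ is unsatisfiable, then $\rho(A,B)>d+r$ for every pair.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $N$ is large. Put $s=\lfloor\frac13\sqrt{\log_2N}\rfloor$.

\medskip\noindent\textbf{Step 1: grouping.} Divide the variables into $\lceil N/s\rceil$ \emph{packets}, and the clauses into at most $\lceil N/s\rceil$ \emph{batches}, each of size at most $s$. Write $p\sim b$ if a variable of the packet $p$ occurs in the batch $b$. A packet is related to at most $3s$ batches, and a batch to at most $3s$ packets. So we can greedily colour the packets with $9s^2$ colours, in such a way that packets related to a common batch have different colours.

Let $Y=\F_2^{9s^3}$, with $s$ coordinates of each colour. Assign to the variables of each packet distinct coordinates of its colour. For a packet $p$, let $L_p\subseteq Y$ consist of the vectors supported on the colour of $p$. For a batch $b$, let $L_b\subseteq Y$ consist of the vectors that are supported on the colours of the packets $p\sim b$, and that satisfy the clauses of $b$ when each variable is read from its coordinate. By the choice of colouring, $\varphi$ is satisfiable if and only if there are vectors $y_i$, indexed by the packets and batches, with
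\begin{equation}\label{eq:lists}
y_i\in L_i\ \text{ for all $i$},\qquad\text{and}\qquad y_b+\sum_{p\sim b}y_p=0\ \text{ for all batches $b$.}
\end{equation}
Let $t=\Theta(N/s)$ be the number of indices $i$, and let $\mathcal L$ be the set of distinct $L_i$. Each $L\in\mathcal L$ is determined by at most $3s$ colours and at most $s$ clauses in the coordinates of $Y$. So $|\mathcal L|=2^{O(s\log s)}$. Also $|L|\leq2^{3s^2}$. Hence there are at most $2^{4s^2}\leq\sqrt N$ pairs $(L,y)$ with $y\in L\in\mathcal L$, and at most $(t+1)^{\sqrt N}=2^{o(N)}$ multisets of $t$ such pairs. We will construct one pair $(A,B)$ from each such multiset $\mathcal M$.

\medskip\noindent\textbf{Step 2: labels.} Extend $Y$ to a space $Y'$ by adjoining basis vectors $e_L$ and $e_L'$ for each $L\in\mathcal L$. Let $\mathcal A$ be the multiset of the $2t$ vectors $y+e_L$ and $y+e_L'$, for $(L,y)\in\mathcal M$. Consider the following equations in $2t$ unknowns $x_i,x_i'$:
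\begin{align}
x_i+x_i'&=e_{L_i}+e_{L_i}'&&\text{for all $i$,}\label{eq:E1}\\
x_b+\sum_{p\sim b}x_p&=e_{L_b}+\sum_{p\sim b}e_{L_p}&&\text{for all batches $b$.}\label{eq:E2}
\end{align}
A solution of \eqref{eq:lists} gives the solution $x_i=y_i+e_{L_i}$, $x_i'=y_i+e_{L_i}'$. For the right choice of $\mathcal M$, this uses each member of $\mathcal A$ exactly once. Conversely, take any $\mathcal M$, and any solution with all values in $\mathcal A$. By \eqref{eq:E1} the $Y$-component of $x_i$ lies in $L_i$, so by \eqref{eq:E2} these components solve \eqref{eq:lists}.

\medskip\noindent\textbf{Step 3: repetition.} Let $h=3r+1$. Take $h$ copies of the unknowns, the equations and the multiset $\mathcal A$, placing the vectors of copy $j$ in the $j$th summand of $(Y')^h$. We now have $m=2th$ unknowns and $m$ vectors. An \emph{arrangement} is any bijection between them; it need not respect the copies. The \emph{error} of an equation under an arrangement is the sum of its two sides. If $\varphi$ is satisfiable, then for some $\mathcal M$ there is an arrangement with all errors zero.

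Suppose $\varphi$ is unsatisfiable, and fix any $\mathcal M$ and any arrangement. We claim that for each $j$, some error is non-zero in summand $j$, and is supported on at most three summands. Consider an equation \eqref{eq:E1} of copy $j$. Its error is supported on at most three summands, so we are done unless it vanishes in summand $j$. In that case both labels on the right-hand side are cancelled, so both unknowns take values in copy $j$ of $\mathcal A$, and the equation holds. If this happens for every equation \eqref{eq:E1} of copy $j$, then by Step 2 some equation \eqref{eq:E2} of copy $j$ fails, and its error lies in summand $j$. This proves the claim.

A maximal independent subset of these $h$ errors must involve all $h$ summands. So the errors span a space of dimension at least $h/3>r$.

\medskip\noindent\textbf{Step 4: matrices.} Let the columns of $A_0$ be our $m$ vectors. Arrangements correspond to permutation matrices $\Pi$, and the equations take the form $A_0\Pi H=B_0$, where $H$ is the matrix of coefficients. Setting $x_i=e_{L_i}$ and $x_i'=e_{L_i}'$ in each copy gives a matrix $B_1$ with $B_1H=B_0$. Let the rows of $K$ be a basis of $\{v\in\F_2^m:vH=0\}$, and let $d$ be their number, which does not depend on $\mathcal M$. Put
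\[
A=\begin{pmatrix}A_0\\0\end{pmatrix}\qquad\text{and}\qquad B=\begin{pmatrix}B_1\\K\end{pmatrix}.
\]
Then
\[
\rank(A\Pi+B)=d+\rank\bigl((A_0\Pi+B_1)H\bigr)=d+\rank(A_0\Pi H+B_0).
\]
The columns of the last matrix are the errors, so (i) and (ii) follow from Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gtable}]
Suppose such an algorithm exists, and fix $r$ with $2^r\geq c$. Given an $N$-sparse formula $\varphi$, run it on the group $G_{A,B}$ for each pair in Proposition \ref{prop:sat}. By Proposition \ref{prop:GAB}, the formula is satisfiable if and only if some output is at most $c\cdot7\cdot392^m\cdot2^d$.

Each of these groups has order $n=2^{\Theta(N/\sqrt{\log N})}$. So its table can be written down in time $2^{o(N)}$, and also $n^{o(\sqrt{\log\log n})}=2^{o(N)}$. There are $2^{o(N)}$ groups, so this contradicts \ref{H2}.
\end{proof}

\begin{rem}
Under ETH no $\NP$-complete problem has a quasi-polynomial algorithm, so $\Deg$ for group tables is then neither in $\PT$ nor $\NP$-complete. The exact growth of the exponent, between $\sqrt{\log\log n}$ and $\log n$, remains open. A Cayley table gives the regular representation, so Theorem \ref{thm:gtable} also excludes polynomial-time approximation within any constant factor for permutation groups, under ETH.
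\end{rem}

\section{Cayley tables of semigroups}\label{s:band}

A \emph{band} is a semigroup of idempotents. A \emph{regular $*$-monoid} is a monoid with a unary operation satisfying $x^{**}=x=xx^*x$ and $(xy)^*=y^*x^*$. The diagram monoids of \cite{CEM} are of the latter kind. Here we prove the following.

\begin{thm}\label{thm:band}
For semigroups given by Cayley tables, $\Deg$ is $\NP$-complete. Moreover, for each $0<\ve<\frac12$ it is $\NP$-hard
\begin{enumerate}
\item to distinguish $\deg(S)\leq|S|^\ve$ from $\deg(S)\geq|S|^{1-\ve}$, for bands $S$ with two $\mathscr D$-classes;
\item to approximate $\deg(S)$ within a factor $|S|^{1/2-\ve}$, for regular $*$-monoids $S$.
\end{enumerate}
\end{thm}

The connection between graph colouring and incompletely specified automata goes back to Pfleeger \cite{Pfleeger}, and graph powers were used to amplify it in \cite{CLN}. A Cayley table has no unspecified entries. We imitate such entries by new elements, which can be told apart with very few points.

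\subsection{Bands from partial matrices}

Let $M$ be a partial matrix with row set $U\ne\varnothing$ and column set $J$, in which some column $j_0$ consists entirely of $*$s. Define
\[
K_0=\{z_0,z_1\}\cup\{c_{uj}:M_{uj}=*\},\qquad K=K_0\cup\{b_j:j\in J\},\qquad R=\{a_u:u\in U\}.
\]
On $S_M=R\cup K$ define a product by
\[
ks=k\ \ (k\in K,\ s\in S_M),\qquad a_us=s\ \ (s\in R\cup K_0),\qquad
a_ub_j=\begin{cases}z_{M_{uj}}&\text{if $M_{uj}\ne*$}\\c_{uj}&\text{if $M_{uj}=*$.}\end{cases}
\]
Both $(xy)w$ and $x(yw)$ equal $xy$ if $x$ or $y$ lies in $K$, and both equal $yw$ otherwise. So $S_M$ is a band. Its $\mathscr D$-classes are the right zero semigroup $R$ and the left zero semigroup $K$.

The action of $S_M$ on $K$ by left multiplication is faithful. Indeed, the elements of $K$ act as distinct constants, while the $a_u$ fix $z_0$ and $z_1$, and differ on $b_{j_0}$.

\begin{prop}\label{prop:band}
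With $\ell=\lceil\log_2(|U|+1)\rceil$, we have
\[
\kappa(M)\leq\deg(S_M)\leq\kappa(M)+(2\ell+1)|J|+3\quad\text{and}\quad\deg(S_M\opp)\leq(|J|+2)\lceil\log_2|K_0|\rceil.
\]
\end{prop}

\begin{proof}
In a faithful action there is a point $p$ with $pz_0\ne pz_1$. For $u\in U$, define $w(u)\in\{0,1\}^J$ by putting $w(u)_j=1$ precisely when $pa_ub_j=pz_1$. This vector completes $M_u$, and depends only on the point $pa_u$. So there are at least $\kappa(M)$ points.

For the upper bound, let $S_M$ act on the subsets of $K$ by $F\cdot s=\{k\in K:sk\in F\}$. For $s\in K$, the set $F\cdot s$ is $K$ if $s\in F$, and is empty otherwise. Also
\[
F\cdot a_u=(F\cap K_0)\cup\{b_j:a_ub_j\in F\}.
\]
Identify $U$ with a set of non-zero vectors in $\{0,1\}^\ell$, and choose completions $w(u)$ of the rows taking only $\kappa(M)$ values. Consider the sub-act generated by the sets
\[
F=\{z_1\}\cup\{c_{uj}\in K_0:w(u)_j=1\},\qquad F_{jh}=\{c_{uj}\in K_0:u_h=1\},\qquad\{b_j\},
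\]
where in the last two $j\in J$ and $1\leq h\leq\ell$ are fixed. Apart from $\varnothing$ and $K$, the set $F$ generates at most $\kappa(M)+1$ points, each $F_{jh}$ generates at most $F_{jh}$ and $F_{jh}\cup\{b_j\}$, and $\{b_j\}$ generates only itself. This gives the stated number of points.

For any two distinct elements of $K$, one of the generating sets contains exactly one of them, so they act differently. For arbitrary $s\ne t$ in $S_M$ there is $k\in K$ with $sk\ne tk$. These two elements of $K$ act differently, and hence so do $s$ and $t$.

Finally, take any partition of $K_0$ into two parts. Collapsing each part to a point gives a quotient of the left act $K$, with $|J|+2$ points. We can separate the elements of $K_0$ by $\lceil\log_2|K_0|\rceil$ such partitions, and the disjoint union of these quotients is a faithful left act.
\end{proof}

\subsection{Partial matrices from graphs}

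\begin{proof}[Proof of Theorem \ref{thm:band}]
By Proposition \ref{prop:alg}(iii), it remains to prove (i) and (ii).

(i). Put $\delta=\ve/4$ and $t=\lceil4/\ve\rceil$. Let $\Gamma$ be a graph as in \ref{H3}, with vertex set $V$ of large size $\nu$. Take $U=V^t$ and $J=(\{1,\ldots,t\}\times V)\cup\{j_0\}$. Let the entry of $M$ in row $u$ and column $(i,v)$ be $1$ if $u_i=v$, and $0$ if $u_i$ is adjacent to $v$. All other entries are $*$. A set of rows has a common completion if and only if it is contained in a product of $t$ independent sets of $\Gamma$. Writing $n=|S_M|$, for large $\nu$ we have
\[
\nu^t\leq n\leq\nu^{t+2},\qquad\kappa(M)\leq\deg(S_M)\leq\kappa(M)+\nu^2,\qquad\deg(S_M\opp)\leq\nu^2.
\]

If $\chi(\Gamma)\leq\nu^\delta$, then products of colour classes give $\kappa(M)\leq\nu^{\delta t}$. So $\deg(S_M)\leq\nu^{\delta t}+\nu^2\leq\nu^{\ve t}\leq n^\ve$.

Now suppose $\chi(\Gamma)\geq\nu^{1-\delta}$. Then some non-empty $V'\subseteq V$ has no independent subset larger than $\nu^{2\delta-1}|V'|$. Indeed, otherwise we could repeatedly remove such subsets, and colour $\Gamma$ with at most $1+\nu^{1-2\delta}\ln\nu<\nu^{1-\delta}$ colours. Counting the rows in $(V')^t$ gives
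\[
\deg(S_M)\geq\kappa(M)\geq\nu^{(1-2\delta)t}\geq\nu^{(1-\ve)(t+2)}\geq n^{1-\ve}.
\]

(ii). Let $T=(R\times R)\cup(K\times K)$, a subsemigroup of $S_M\times S_M\opp$. The operation $(s,s')^*=(s',s)$ makes $T^1$ a regular $*$-monoid, of order at most $n^2$. Fix $a\in R$. Then $S_M$ embeds in $T$, by sending $s\in R$ to $(s,a)$ and $s\in K$ to $(s,z_0)$. Hence
\[
\deg(S_M)\leq\deg(T^1)\leq\deg(S_M)+\nu^2.
\]
In the two cases of (i) we have $\deg(T^1)\leq2n^\ve$ and $\deg(T^1)\geq n^{1-\ve}$, respectively. The ratio is at least $\frac12|T^1|^{1/2-\ve}$, and (ii) follows because $\ve$ is arbitrary.
\end{proof}

\section{Transformation semigroups}\label{s:trans}

For a subsemigroup of $\T_n$, it is hard to tell whether almost all of the $n$ points are needed, or almost none.

\begin{thm}\label{thm:trans}
For semigroups $S$ given by generators in $\T_n$, $\Deg$ is $\PSPACE$-complete. For each $0<\ve<1$, it is $\PSPACE$-hard to distinguish $\deg(S)\leq n^\ve$ from $\deg(S)\geq n-n^\ve$.
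\end{thm}

\begin{proof}
By Proposition \ref{prop:alg}(iv) it suffices to prove the second statement, and we reduce from \ref{H4}. Take complete deterministic automata $\mathcal A_1,\ldots,\mathcal A_r$ over an alphabet $\Sigma$, and let $Q$ be the disjoint union of their state sets. We may assume that $N=|Q|+r$ is large. Put $\ell=\lceil(2/\ve)\log_2N\rceil$ and $U=\{0,1\}^\ell$.

We use disjoint sets $X_1,\ldots,X_\ell$ and $Y$, each divided into four levels:
\[
\begin{array}{c|cccc}
\text{level}&0&1&2&3\\\hline
X_h&\{1,\ldots,r\}&Q&\{0,1\}&\{0,1\}^2\\
Y&\{y_0\}&\{y_1\}&U&\{y_3\}
\end{array}
\]
Let $S$ be generated by the following partial maps, which are undefined except as stated.
\begin{itemize}
\item $\sigma$ sends $i$ in level $0$ of each $X_h$ to the initial state of $\mathcal A_i$ in $X_h$, and sends $y_0$ to $y_1$.
\item Each letter of $\Sigma$ acts on level $1$ of each $X_h$ as it does in the automata, and fixes $y_1$.
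\item For $u\in U$, $a_u$ sends every non-accepting state in $X_h$ to $u_h$ in level $2$ of $X_h$, and $y_1$ to $u$.
\item For $v\in U$, $b_v$ sends $\beta$ in level $2$ of $X_h$ to $(\beta,v_h)$ in $X_h$, and sends $v\in Y$ to $y_3$.
\end{itemize}
Adding a sink, we regard $S$ as a subsemigroup of $\T_n$, where $n=2^\ell+\ell(N+6)+4$. The construction takes polynomial time, and $n-2^\ell\leq N^2\leq n^\ve$. Considering levels shows that a word in the generators gives the empty map $0$, unless it is a factor of some $\sigma wa_ub_v$ with $w\in\Sigma^*$.

\medskip\noindent\textbf{Case 1.} Suppose all the automata accept $w$. Then $\sigma wa_ub_v$ is empty on every $X_h$. It equals the map $z:y_0\mapsto y_3$ if $u=v$, and equals $0$ otherwise. In any faithful action there is a point $p$ with $pz\ne p0$, and the points $p\sigma wa_u$ for $u\in U$ are then distinct. So $\deg(S)\geq2^\ell\geq n-n^\ve$.

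\medskip\noindent\textbf{Case 2.} Suppose there is no commonly accepted word. Then each $\sigma wa_ub_v$ is non-empty on every $X_h$, and so is each of its factors. The restriction of such a factor to $X=\bigcup_hX_h$ thus distinguishes it from $0$, and shows between which levels it maps. It also shows $u$ if the factor involves $a_u$, and $v$ if it involves $b_v$. This information determines the action on $Y$. So $S$ acts faithfully on $X$ together with the sink, and $\deg(S)\leq n-2^\ell\leq n^\ve$.
\end{proof}

\section{Diagram monoids}\label{s:diag}

A submonoid of $\Part_n$ can have degree exponential in $n$, and the complexity rises accordingly.

\begin{thm}\label{thm:diag}
For submonoids of $\Part_n$ given by generators, $\Deg$ is $\NEXP$-complete. This holds even for submonoids of $\T_n\opp$.
\end{thm}

In Section \ref{ss:succ} we show that $\kappa(M)$ is $\NEXP$-hard for partial matrices with few columns and exponentially many rows. Section \ref{ss:words} estimates the degrees of a family of nilpotent semigroups, and Section \ref{ss:red} combines the two.

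\subsection{Succinct partial matrices}\label{ss:succ}

Consider a Boolean circuit with two outputs $\mu_j$ and $\xi_j$ for each $j$ in a set $J$. It \emph{describes} the partial matrix with one row for each input, whose entry in column $j$ is $*$ if $\mu_j=1$, and is $\xi_j$ otherwise.

\begin{lemma}\label{lem:succ}
Given a circuit describing $M$, and an integer $h$ in binary, it is $\NEXP$-hard to decide whether $\kappa(M)\leq h$.
\end{lemma}

\begin{proof}
A graph on $\nu$ vertices is $3$-colourable if and only if its Cartesian product with a triangle has an independent set of size $\nu$, or equivalently a vertex cover of size $2\nu$. Isolated vertices do not affect vertex covers. So by \ref{H5} it is $\NEXP$-hard to compare $\tau(\Gamma)$ with a given integer, for a graph $\Gamma$ on $\{0,1\}^\ell$ given by a circuit.

For a binary string $x$, let $\hat x$ be $x$ followed by its complement, and let $x^\circ$ be obtained from $\hat x$ by changing each $1$ to $*$. For $x$ and $y$ of equal length, $\hat y$ completes $x^\circ$ only if $y=x$. Regard each ordered pair $e$ of vertices as a string of length $2\ell$, and each edge as an ordered pair in increasing order. Let $M$ have the following rows, each of length $2\ell+4\ell$:
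\[
D_e=(*\cdots*,\ \hat e)\ \text{ for every pair $e$},\qquad A_{v,e}=(\hat v,\ e^\circ)\ \text{ for every edge $e$ and end $v$ of $e$.}
\]
A circuit describing $M$ can be built in polynomial time, if inputs that name no row are made to give a row of $*$s. Such rows do not affect $\kappa$. It remains to show that $\kappa(M)=4^\ell+\tau(\Gamma)$.

Given a vertex cover $C$, take the vectors $(\hat v,0\cdots0)$ for $v\in C$, and one vector $(\hat v,\hat e)$ for each pair $e$. When $e$ is an edge, choose this $v$ to be an end of $e$ whose other end lies in $C$. These vectors complete all rows.

Conversely, given a set of vectors completing all rows, reserve one completion of each $D_e$. These $4^\ell$ vectors are distinct. For an edge $e$, the only reserved vector that can complete a row $A_{v,e}$ is the one for $D_e$, and it completes at most one of the two. So some unreserved vector begins with $\hat v$ for an end $v$ of $e$. Hence there are at least $\tau(\Gamma)$ unreserved vectors.
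\end{proof}

\subsection{Semigroups from partial Boolean functions}\label{ss:words}

Let $A$ be the disjoint union of non-empty alphabets $A_1,\ldots,A_r$, where $r\geq2$, and put $\Omega=A_1\cdots A_r$. A \emph{box} is a set $B_1\cdots B_r$ with $B_i\subseteq A_i$. Let $f:\Omega\to\{0,1,*\}$ take the value $1$ somewhere. We partition the free semigroup $A^+$ as follows.
\begin{itemize}
\item The class $0$ consists of $f^{-1}(0)$ and all words that are not factors of words in $\Omega$.
\item The class $z$ is $f^{-1}(1)$.
\item Every other word forms a class by itself.
\end{itemize}
Multiplying a word of $0$ or $z$ by a letter on either side gives a word of $0$. So this is a congruence, and we write $S_f$ for the quotient.

The \emph{residuals} of a language $L$ are the sets $x^{-1}L=\{y\in A^*:xy\in L\}$ for $x\in A^*$. Let $\res(L)$ be the number of non-empty ones. If $L$ is a union of classes, then $S_f$ acts on its residuals by $(x^{-1}L)\cdot w=(xw)^{-1}L$. Call $L$ \emph{admissible} if $f^{-1}(1)\subseteq L\subseteq\Omega\setminus f^{-1}(0)$.

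\begin{lemma}\label{lem:Sf}
Suppose $f^{-1}(*)$ is a union of $t$ boxes.
\begin{enumerate}
\item For each admissible $L$, the semigroup $S_f$ has a faithful action of degree at most
\[
\res(L)+(t+2)(r+1)|A|+1.
\]
The actions of the letters are computable in polynomial time from the boxes and a deterministic automaton for $L$.
\item For some admissible $L$, the words $x\in A_1\cdots A_i$ with $0<i<r$ give at most $\deg(S_f)$ distinct residuals $x^{-1}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $B$ range over the $t$ boxes and the two sets $A_1\cdots A_{r-1}$ and $A_2\cdots A_r$. For $c\in A$, let $B_c$ be the set of words in $B$ that contain $c$. Then $B_c$ is a union of singleton classes. It is empty or a product of sets of letters, so $\res(B_c)\leq r+1$. Let $S_f$ act on the residuals of $L$ and of all the $B_c$. This action has the stated size, and is obtained by minimising automata.

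The point $L$ separates $z$ from $0$. Let $x$ be a word in neither of these classes, and $x'$ any other non-empty word. Then $\alpha x\beta\in B$ for some $B$ and some $\alpha,\beta\in A^*$. If $\alpha x'\beta\notin B$, let $c$ be any letter of $x$. Otherwise, as the $A_i$ are disjoint, we can choose a letter $c$ of $\alpha x\beta$ that is missing from $\alpha x'\beta$. In both cases the point $\alpha^{-1}B_c$ separates $x$ from $x'$.

(ii). In a faithful action of least degree, choose $p$ with $pz\ne p0$. Then $L=\{w\in\Omega:pw=pz\}$ is admissible. Let $x$ be as stated, and let $y\in A_j\cdots A_r$ with $1<j\leq r$. Then $xy$ lies in $\Omega$ or in the class $0$. So $y\in x^{-1}L$ if and only if $(px)y=pz$. Every word of $x^{-1}L$ has the form of $y$, so this residual is determined by the point $px$.
\end{proof}

\subsection{The reduction}\label{ss:red}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
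By Proposition \ref{prop:alg}(v), only hardness remains. Take a circuit describing $M$, as in Lemma \ref{lem:succ}, with gates of fan-in at most $2$. Let $k$ be its number of inputs and gates, padded so that $k$ is large and $k\geq|J|$. Call $u\in\{0,1\}^k$ \emph{valid} if it lists the values of the inputs and gates in a computation. A valid $u$ determines a row $M_u$, and every row arises in this way.

Let $r=2k+1$, let $A_1,\ldots,A_{2k}$ be copies of $\{0,1\}$, and let $A_r=J\sqcup\{1,\ldots,k\}\sqcup\{\top\}$. Write the words of $\Omega$ as $uyj$, with $u,y\in\{0,1\}^k$ and $j\in A_r$. Define
\[
g(uyj)=\begin{cases}\text{the value of $\xi_j$ listed in $u$}&\text{if $j\in J$}\\y_j&\text{if $j\in\{1,\ldots,k\}$}\\1&\text{if $j=\top$.}\end{cases}
\]
Put $f(uyj)=*$ if $u$ is invalid, or if $j\in J$ and $u$ lists $\mu_j=1$. Otherwise put $f(uyj)=g(uyj)$. Invalidity is witnessed at a single gate, so $f^{-1}(*)$ is a union of $O(k)$ boxes. The additive term in Lemma \ref{lem:Sf}(i) is therefore $O(k^3)$.

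\medskip\noindent\textbf{Embedding.} The language $g^{-1}(1)$ is admissible. Its reversal is accepted by an automaton with $O(k^2)$ states, which reads $j$ and then checks at most one bit. Apply Lemma \ref{lem:Sf}(i) to the reversal of $f$, whose semigroup is $S_f\opp$. In polynomial time we obtain generators for a copy of $S_f\opp$ in $\T_n$, where $n=O(k^3)$. These give generators for a copy of $S_f$ in $\T_n\opp\leq\Part_n$. Adjoining the identity does not change the degree.

Put $\Delta=2^{k+1}-1$, the number of binary strings of length at most $k$. We will show that
\begin{equation}\label{eq:final}
\kappa(M)\,\Delta\leq\deg(S_f)<(\kappa(M)+1)\,\Delta.
\end{equation}
Then $\kappa(M)\leq h$ if and only if $\deg(S_f)\leq(h+1)\Delta-1$, and the theorem follows from Lemma \ref{lem:succ}.

\medskip\noindent\textbf{Upper bound.} Choose vectors $w(u)\in\{0,1\}^J$ for $u\in\{0,1\}^k$, taking only $\kappa(M)$ values, such that $w(u)$ completes $M_u$ for valid $u$. Let $L$ consist of the words $uyj$ for which the vector $(w(u),y,1)$, indexed by $A_r$, has a $1$ in position $j$. This language is admissible. Prefixes of length less than $k$ give at most $2^k-1$ non-empty residuals, and whole words give one. The residual of a prefix $uy'$, with $0\leq|y'|\leq k$, depends only on $w(u)$ and $y'$. So Lemma \ref{lem:Sf}(i) gives
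\[
\deg(S_f)\leq\kappa(M)\,\Delta+2^k+O(k^3)<(\kappa(M)+1)\,\Delta.
\]

\medskip\noindent\textbf{Lower bound.} Let $L$ be as in Lemma \ref{lem:Sf}(ii). Consider the residuals $F=(uy')^{-1}L$, where $u$ is valid and $0\leq|y'|\leq k$. Let $y''$ be the string of zeros that extends $y'$ to length $k$. Then $y''\top\in F$, so $F$ is non-empty, and the length of its words determines $|y'|$. It then determines $y'$, because for $1\leq j\leq|y'|$ we have $y''j\in F$ if and only if $y_j'=1$. Finally, the indicator vector of $\{j\in J:y''j\in F\}$ completes $M_u$. So each $y'$ gives at least $\kappa(M)$ residuals as $u$ varies, and different $y'$ give different residuals. This proves \eqref{eq:final}.
\end{proof}

\end{document}
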